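\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\BL}{\mathcal{L}}
\newcommand{\Clo}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Sec}{\mathrm{S}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\bdd}{bdd}

\begin{document}

\title{On the Extension Theorem for Unbounded Functional Calculi}
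\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Haase's extension theorem: a representation of
an algebra by bounded operators extends to a unique functional calculus on
each unital algebra anchored in it, commutative or not. The extension is
defined by imposing the regularization identity for ``almost all''
regularizers instead of for all of them. The anchor hypothesis is then
needed only once, the product rule reduces to a substitution, and
uniqueness follows from a direct comparison.

In a second part, the proof of the closability of the sectorial calculus
is shortened as well.
\end{abstract}

\maketitle

\section{Introduction}

An unbounded functional calculus is usually built in two stages. First one
defines bounded operators $\Phi(e)$ for the elements of a small algebra
$\calE$, for instance by a Cauchy integral. Then one reaches a larger
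algebra $\calF$ by \emph{regularization}: if $e$ and $ef$ lie in $\calE$
and $\Phi(e)$ is injective, one assigns to $f$ the operator
$\Phi(e)^{-1}\Phi(ef)$. This is how McIntosh \cite{McI} set up the calculus
for sectorial operators. Haase turned the device into an abstract theory
for commutative algebras \cite{Ha05,Ha06}, and later admitted families of
regularizers in place of a single injective one
\cite{Ha17}, \cite[Chapter~7]{Ha18}.

The general form of the method is the Extension Theorem
\cite[Theorem~6.1]{Ha20}, the central result of Haase's axiomatic theory.
It says that $\Phi$ extends to a unique calculus on $\calF$ as soon as the
regularizers of each $f\in\calF$ separate the points of the underlying
space. No commutativity is assumed. The proof in \cite{Ha20}, the only one
we know in this generality, declares $y$ to be the image of $x$ under the
operator assigned to $f$ if
\begin{equation}\label{e.old}
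\Phi(ef)x=\Phi(e)y\qquad\text{for all $e\in\calE$ with $ef\in\calE$}.
\end{equation}
It then has to overcome two difficulties.

The \emph{first difficulty} is that the range of $e$ in \eqref{e.old}
depends on $f$. A rule involving $f$, $g$ and $fg$, say, refers to three
different sets of regularizers, and one passes between them by multiplying
with further regularizers and cancelling these again. This is done
separately for sums, for products and for domains of products, with up to
three nested regularizers.

The \emph{second difficulty} is uniqueness. It is deduced from a theory of
determining sets, through Lemma~4.3, Proposition~4.4, Theorem~4.2,
Lemma~5.1 and Theorem~5.2 of \cite{Ha20}.

Both difficulties can be avoided. We require the identity in \eqref{e.old}
only for \emph{almost all} $e$, that is, for those $e$ which regularize
some finite subset of $\calF$. This quantifier does not depend on $f$, and
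by its very definition it is invariant under the substitution
$e\mapsto ef$. The sum and product rules therefore need no cancellation,
and the hypothesis serves only to show that the operators are single-valued.
The description \eqref{e.old} comes out at the end, as a special case of
the product rule. For uniqueness we compare an arbitrary extension with the
one just constructed, so that no theory of determining sets is required.

The idea behind this quantifier comes from ring theory. Haase's hypothesis
is the analogue, for a representation, of Utumi's definition of a left
quotient ring \cite{Ut}. Intersecting finitely many ideals of denominators,
and identifying maps that agree on such an ideal, is standard in that
subject; see also Findlay and Lambek \cite{FL}. The induction step in
Lemma~\ref{l.aa} below is of this classical kind, and it also occurs in
\cite[Lemma~4.3.c) and the proof of Theorem~6.4]{Ha20}. Our contribution is
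to base the definition of the calculus on it, and the comparison argument
for uniqueness.

\medskip
The first part recalls the definitions (Section~\ref{s.def}), introduces
the quantifier (Section~\ref{s.aa}) and proves the Extension Theorem
(Section~\ref{s.ext}). That proof relies on no outside result and on
nothing that follows it. In Section~\ref{s.comp} we recover the companion
theorems of \cite{Ha20} on uniqueness, determination and maximality. The
second part (Section~\ref{s.sec}) concerns the closability of the sectorial
calculus.

\subsection*{Notation and Terminology}

Throughout, $X$ is a complex Banach space, $\BL(X)$ is the algebra of
bounded operators and $\Clo(X)$ the set of closed operators on $X$.
Operators are identified with their graphs, and sums and products carry
their natural domains. An equation $Tx=y$ includes the assertion
$x\in\dom(T)$. By $\calF$ we denote a complex algebra with unit $\one$;
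subalgebras need not contain $\one$. For $\calE\subseteq\calF$ and
$f\in\calF$ we put
\[ [f]_\calE:=\{e\in\calE \mid ef\in\calE\}. \]

\part{The Abstract Theory}

\section{Calculi and Anchor Sets}\label{s.def}

The notions in this section are those of \cite{Ha20}. Given a mapping
$\Phi:\calF\to\Clo(X)$, let
\[ \bdd(\Phi):=\{b\in\calF\mid\Phi(b)\in\BL(X)\},\qquad
   \reg(f,\Phi):=[f]_{\bdd(\Phi)}. \]
Then $\Phi$ is a \textbf{calculus} if for all $f,g\in\calF$,
$\lambda\in\C$ and $x,y\in X$:
\begin{enumerate}
\item[(FC1)] $\Phi(\one)=\Id$.
\item[(FC2)] $\lambda\Phi(f)\subseteq\Phi(\lambda f)$ and
 $\Phi(f)+\Phi(g)\subseteq\Phi(f+g)$.
\item[(FC3)] $\Phi(f)\Phi(g)\subseteq\Phi(fg)$ and
 $\dom(\Phi(f)\Phi(g))=\dom(\Phi(g))\cap\dom(\Phi(fg))$.
\item[(FC4)] $\Phi(f)x=y$ if and only if $\Phi(bf)x=\Phi(b)y$ for all
 $b\in\reg(f,\Phi)$.
\end{enumerate}
The inclusion in (FC3) alone yields
\begin{equation}\label{e.easy}
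\Phi(f)x=y\quad\Longrightarrow\quad\Phi(bf)x=\Phi(b)y
\quad\text{for all $b\in\bdd(\Phi)$},
\end{equation}
and in particular the ``only if'' part of (FC4). A set
$\calE\subseteq\bdd(\Phi)$ \textbf{determines} $\Phi$ if (FC4) remains true
with $\calE\cap\reg(f,\Phi)$ in place of $\reg(f,\Phi)$. It is an
\textbf{algebraic core} if (FC4) remains true with $[f]_\calE$ in that
place.

Now let $\calE\subseteq\calF$ and let $\Phi:\calE\to\BL(X)$ be a mapping. A
non-empty set $\calM\subseteq\calE$ is an \textbf{anchor set} if for each
$x\neq0$ there is $e\in\calM$ with $\Phi(e)x\neq0$. A subset of $\calF$ is
\textbf{anchored} in $\calE$ if $[f]_\calE$ is an anchor set for each of
its elements $f$.

\section{Almost All Regularizers}\label{s.aa}

Let $\calE\subseteq\calF$ be a subalgebra and $\Phi:\calE\to\BL(X)$ an
algebra homomorphism. For a finite set $S\subseteq\calF$ put
\[ \calE_S:=\{e\in\calE\mid eS\subseteq\calE\}. \]
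A statement $P(e)$ holds \textbf{for almost all} $e$ if there is a finite
$S\subseteq\calF$ such that $P(e)$ is true for each $e\in\calE_S$. If a
statement contains a term $\Phi(a)$, it is understood to include the
assertion $a\in\calE$. Note that for each $f\in\calF$ one has $ef\in\calE$
for almost all $e$.

\begin{lem}\label{l.aa}
The following assertions hold:
\begin{enumerate}
\item[a)] If each of two statements holds for almost all $e$, then so does
 their conjunction.
\item[b)] If $P(e)$ holds for almost all $e$ and $f\in\calF$, then $P(ef)$
 holds for almost all $e$.
\item[c)] If $\calF$ is anchored in $\calE$ and $\Phi(e)x=0$ for almost all
 $e$, then $x=0$.
\end{enumerate}
\end{lem}

\begin{proof}
a) One has $\calE_S\cap\calE_{S'}=\calE_{S\cup S'}$.

\smallskip\noindent
b) If $e\in\calE_{\{f\}\cup fS}$, then $ef\in\calE_S$.

\smallskip\noindent
c) Let $x\neq0$. By induction on the size of $S$ we find $e\in\calE_S$ with
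$\Phi(e)x\neq0$. For $S=\emptyset$, use that $\calE=[\one]_\calE$ is an
anchor set. Given such an $e$ for $S$, and given $f\in\calF$, choose
$d\in[ef]_\calE$ with $\Phi(d)\Phi(e)x\neq0$. Then
$de\in\calE_{S\cup\{f\}}$ and $\Phi(de)x\neq0$.
\end{proof}

\section{Algebraic Extension}\label{s.ext}

We can now prove \cite[Theorem~6.1]{Ha20}, together with the description of
the extension given there.

\begin{thm}[Extension Theorem]\label{t.ext}
Suppose that $\calE$ is a subalgebra of a unital algebra $\calF$, that
$\Phi:\calE\to\BL(X)$ is an algebra homomorphism, and that $\calF$ is
anchored in $\calE$. Then exactly one calculus $\hPhi:\calF\to\Clo(X)$
agrees with $\Phi$ on $\calE$. It satisfies
\begin{equation}\label{e.core}
\hPhi(f)x=y\quad\Longleftrightarrow\quad
\Phi(ef)x=\Phi(e)y\ \text{ for all $e\in[f]_\calE$},
\end{equation}
that is, $\calE$ is an algebraic core for $\hPhi$.
\end{thm}

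\begin{proof}
For $f\in\calF$ define
\begin{equation}\label{e.def}
\hPhi(f):=\{(x,y)\in X\oplus X\mid
\Phi(ef)x=\Phi(e)y\ \text{ for almost all $e$}\}.
\end{equation}
By Lemma~\ref{l.aa}.a), which we use from now on without mention, this is a
linear subspace. By Lemma~\ref{l.aa}.c), it contains $(0,y)$ only if $y=0$.
So $\hPhi(f)$ is an operator. Clearly $(x,x)\in\hPhi(\one)$, and
$(x,\Phi(f)x)\in\hPhi(f)$ if $f\in\calE$. Hence (FC1) holds and $\hPhi$
extends $\Phi$.

\step{(FC2):} If $\hPhi(f)x=y$, then $\Phi(e\lambda f)x=\Phi(e)\lambda y$
for almost all $e$. If in addition $\hPhi(g)x=z$, then
$\Phi(e(f+g))x=\Phi(e)(y+z)$ for almost all $e$.

\step{(FC3):} Let $\hPhi(g)x=y$. Substituting $ef$ for $e$ in the defining
identity (Lemma~\ref{l.aa}.b)) gives
\[ \Phi(efg)x=\Phi(ef)y\qquad\text{for almost all $e$}. \]
Thus the left-hand side equals $\Phi(e)z$ for almost all $e$ if and only if
the right-hand side does. In other words, for each $z\in X$,
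\[ \hPhi(fg)x=z\quad\Longleftrightarrow\quad\hPhi(f)y=z. \]
This is (FC3), including the identity of the domains.

\step{Closedness and (FC4):} Since (FC3) holds, $\hPhi$ satisfies
\eqref{e.easy}, which gives ``$\Rightarrow$'' in \eqref{e.core}. The
converse is the definition with $S=\{f\}$. By \eqref{e.core}, $\hPhi(f)$ is
closed, and (FC4) holds because $[f]_\calE\subseteq\reg(f,\hPhi)$.

\step{Uniqueness:} Let $\Psi$ be any calculus extending $\Phi$. By
\eqref{e.easy} for $\Psi$ and \eqref{e.core}, one has
$\Psi(f)\subseteq\hPhi(f)$ for all $f$. An everywhere defined operator has
no proper extension, so $\Psi=\hPhi$ on $\bdd(\Psi)$. If now $\hPhi(f)x=y$,
then \eqref{e.easy} for $\hPhi$ yields
\[ \Psi(bf)x=\hPhi(bf)x=\hPhi(b)y=\Psi(b)y\qquad(b\in\reg(f,\Psi)). \]
By (FC4) for $\Psi$ it follows that $\Psi(f)x=y$. Hence $\Psi=\hPhi$.
\end{proof}

\begin{rem}
There is a structural reason why the axioms come for free. Let $M$ be the
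space of linear maps $u:\calE_S\to X$, where $S$ varies and two maps are
identified if they agree at almost all $e$. By a) and b) of
Lemma~\ref{l.aa}, the formula $(f\cdot u)(e):=u(ef)$ makes $M$ a left
$\calF$-module. By c), the mapping $x\mapsto(e\mapsto\Phi(e)x)$ embeds $X$
into $M$. The condition in \eqref{e.def} now reads $f\cdot x=y$. So
$\hPhi(f)$ is the part in $X$ of an everywhere defined operator on $M$, and
(FC1)--(FC3) are the module laws. The space $M$ plays the role that
extrapolation spaces play for sectorial operators
\cite[Section~6.3]{Ha06}.
\end{rem}

\section{Uniqueness, Determination, Maximality}\label{s.comp}

In \cite{Ha20} the next two results (Theorems~5.2 and~4.2 there) are steps
towards the Extension Theorem. We did not need them, but they are quickly
obtained. In both, $\calE$ is merely a subset of $\calF$.

\begin{cor}
Let $\Phi_1,\Phi_2:\calF\to\Clo(X)$ be calculi that are bounded and equal
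on a set $\calE$ in which $\calF$ is anchored. Then $\Phi_1=\Phi_2$.
\end{cor}

\begin{proof}
For bounded operators the inclusions in (FC2) and (FC3) are equalities.
Hence $\{b\in\calF\mid\Phi_1(b)=\Phi_2(b)\in\BL(X)\}$ is a subalgebra on
which $\Phi_1$ is a homomorphism. It contains $\calE$, so $\calF$ is
anchored in it, and Theorem~\ref{t.ext} applies.
\end{proof}

\begin{thm}
Let $\Phi:\calF\to\Clo(X)$ be a calculus and suppose that $\bdd(\Phi)$ is
anchored in $\calE\subseteq\bdd(\Phi)$. Then $\calE$ determines $\Phi$. If
$\calE$ is closed under products, it is an algebraic core.
\end{thm}

\begin{proof}
Fix $f\in\calF$ and $(x,y)\notin\Phi(f)$, and put
$r(b):=\Phi(bf)x-\Phi(b)y$ for $b\in\reg(f,\Phi)$. By \eqref{e.easy}, it
suffices to show that $r$ does not vanish identically on
$\calE\cap\reg(f,\Phi)$ or on $[f]_\calE$, respectively. For $d\in\calE$,
(FC3) gives $db\in\reg(f,\Phi)$ and $r(db)=\Phi(d)r(b)$.

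By (FC4) there is $b$ with $r(b)\neq0$. Choose $d\in[b]_\calE$ with
$\Phi(d)r(b)\neq0$. Then $e:=db$ lies in $\calE\cap\reg(f,\Phi)$ and
$r(e)\neq0$. Next choose $d'\in[ef]_\calE$ with $\Phi(d')r(e)\neq0$. Then
$r(d'e)\neq0$, and $d'e\in[f]_\calE$ if $\calE$ is closed under products.
\end{proof}

For completeness we add \cite[Theorem~6.4]{Ha20}, which says where to apply
Theorem~\ref{t.ext} when $\calF$ is too large. Here the argument is
essentially Haase's.

\begin{prop}\label{p.max}
Let $\calE\subseteq\calF$ be a subalgebra and $\Phi:\calE\to\BL(X)$ a
homomorphism for which $\calE$ is an anchor set. Then
\[ \calG:=\{f\in\calF\mid
   [ef]_\calE\text{ is an anchor set for each $e\in\calE$}\} \]
is the largest unital subalgebra of $\calF$ that contains $\calE$ and is
anchored in it.
\end{prop}

\begin{proof}
Evidently, $\calG$ contains $\one$, $\calE$ and every subalgebra with the
stated properties, and it is closed under scalar multiples. Let
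$f,g\in\calG$, $e\in\calE$ and $x\neq0$. Choose $d\in[ef]_\calE$ with
$\Phi(d)x\neq0$. Both $h=de$ and $h=def$ lie in $\calE$, so in either case
there is $d'\in[hg]_\calE$ with $\Phi(d'd)x\neq0$. In the first case
$d'd\in[e(f+g)]_\calE$, in the second $d'd\in[efg]_\calE$. Hence
$f+g,\,fg\in\calG$. Finally, choose $e\in\calE$ with $\Phi(e)x\neq0$ and
then $d\in[ef]_\calE$ with $\Phi(de)x\neq0$. Since $de\in[f]_\calE$, the
algebra $\calG$ is anchored in $\calE$.
\end{proof}

\part{An Example}

\section{Closability of the Sectorial Calculus}\label{s.sec}

Let $A$ be a sectorial operator on $X$ of angle $\omega_0<\pi$, not
necessarily injective. We recall its calculus; see \cite[Chapter~2]{Ha06}
and \cite[Section~10]{Ha20}. For $\omega_0<\omega<\pi$ let
$\Sec_\omega:=\{z\neq0\mid|\arg z|<\omega\}$. Call a bounded holomorphic
function $e$ on $\Sec_\omega$ \textbf{elementary} if it is integrable with
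respect to $|\mathrm{d}z|/|z|$ on each ray in $\Sec_\omega$ issuing from
$0$. For such $e$ put
\[ \Phi(e):=\frac{1}{2\pi\mathrm{i}}\int_{\partial\Sec_\delta}
   e(z)R(z,A)\,\mathrm{d}z\qquad(\omega_0<\delta<\omega). \]
By Cauchy's estimates, $e(z)\to0$ as $z\to0$ or $z\to\infty$ along each of
these rays. Cauchy's theorem then gives
\begin{equation}\label{e.cauchy}
\int_{\partial\Sec_\delta}e(z)\,\frac{\mathrm{d}z}{z}=0 .
\end{equation}

Let $\calE$ be the algebra spanned by $\one$, $(1+z)^{-1}$ and the
elementary functions for all $\omega>\omega_0$, where functions that agree
on one of these sectors are identified. With $\Phi(\one):=\Id$ and
$\Phi((1+z)^{-1}):=(1+A)^{-1}$, the mapping $\Phi$ is an algebra
homomorphism on $\calE$. Its extension within the meromorphic functions, by
Proposition~\ref{p.max} and Theorem~\ref{t.ext}, is the
\textbf{sectorial calculus} $\Phi_A$. We write
$f(0):=\lim_{t\searrow0}f(t)$ whenever this limit exists.

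The following result contains \cite[Theorem~11.4]{Ha20}, on which the
topological extensions of $\Phi_A$ rest. The first step of the proof is the
same as there. In the second, a single functional replaces the range lemma
and the decomposition of regularizers used in \cite{Ha20}.

\begin{thm}
Let $(f_n)_n$ be a uniformly bounded sequence of holomorphic functions on
$\Sec_\omega$ such that each $f_n(0)$ exists and $f_n\to0$ pointwise on
$\Sec_\omega\cup\{0\}$. Assume that each $\Phi_A(f_n)$ is defined and
bounded. Let $T\in\BL(X)$, and let $\calD\subseteq\BL(X)$ be a set of
operators that commute with $(1+A)^{-1}$ and have trivial common kernel. If
$D\Phi_A(f_n)\to DT$ strongly for each $D\in\calD$, then $T=0$.
\end{thm}

\begin{proof}
Suppose that $y:=DTx\neq0$ for some $D\in\calD$ and $x\in X$. With
$g(z):=z(1+z)^{-2}$, dominated convergence yields
\[ A(1+A)^{-2}y=\lim_{n\to\infty}D\,\Phi(gf_n)x=0, \]
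and hence $y\in\ker(A)$.

The operators $t(t+A)^{-1}$, $t>0$, are uniformly bounded, fix $y$, and
tend to $0$ on $\ran(A)$ as $t\searrow0$. So $y$ is not in the closure of
$\ran(A)$, and there is $x'\in X'$ that vanishes on $\ran(A)$ and has
$x'(y)=1$. Since $DA\subseteq AD$, also $\ell:=x'\circ D$ vanishes on
$\ran(A)$. Thus $R(z,A)y=z^{-1}y$ and $\ell\circ R(z,A)=z^{-1}\ell$, and
\eqref{e.cauchy} gives
\[ \Phi(e)y=e(0)y,\qquad \ell\circ\Phi(e)=e(0)\ell\qquad(e\in\calE). \]
As $[f_n]_\calE$ is an anchor set and $y\neq0$, it contains some $e$ with
$e(0)\neq0$. Applying $\ell$ to $\Phi(e)\Phi_A(f_n)=\Phi(ef_n)$ and
dividing by $e(0)$, we obtain $\ell\circ\Phi_A(f_n)=f_n(0)\ell$. Therefore
\[ 1=x'(y)=\lim_{n\to\infty}\ell(\Phi_A(f_n)x)
    =\lim_{n\to\infty}f_n(0)\,\ell(x)=0, \]
a contradiction. So $DT=0$ for all $D\in\calD$, and $T=0$.
\end{proof}

\end{document}
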